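\documentclass{amsart}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,mathtools}

\newcommand\A{\mathbb{A}}
\newcommand\B{\mathrm{B}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\newcommand\CH{\mathrm{CH}}
\newcommand\F{\mathbb{F}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\M{\mathcal{M}}
\newcommand\Mb{\overline{\M}}
\newcommand\Mt{\widetilde{\M}}
\newcommand\N{\mathcal{N}}
\newcommand\oo{\mathcal{O}}
\newcommand\Pj{\mathbb{P}}
\newcommand\sm{\setminus}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\tr{\operatorname{tr}}
\newcommand\V{\mathcal{V}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
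\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\boldmath The integral Chow ring of $\Mb_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Chow ring, with integer coefficients, of the moduli stack $\Mb_3$ of stable genus~$3$ curves, over any field of characteristic $0$ or greater than $7$. This ring was previously known only after inverting $6$. We embed $\Mb_3$ in a larger stack built from $(2,4)$ complete intersections in $\Pj(1,1,1,2)$ and elliptic tails, and then excise the curves that are not nodal. The ring needs exactly thirteen generators.
\end{abstract}

\maketitle

\section{Introduction}
The rational Chow ring of $\Mb_2$ was found by Mumford \cite{Mum}, and that of $\Mb_3$ by Faber \cite{Fab}. The integral Chow rings of these stacks, defined in \cite{EG}, are much finer invariants, and they are nonzero in arbitrarily high degree. In genus $2$ and $3$, the known results include the following.
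\begin{itemize}
\item Vistoli computed $\CH^*(\M_2)$ \cite{Vis}, and Helfer--Jovinelly--Larson--Tenie--Wang computed $\CH^*(\M_2^{\mathrm{ct}})$ \cite{HJLTW}.
\item E.~Larson computed $\CH^*(\Mb_2)$ \cite{Lar} (see also \cite{DLV}), and Di~Lorenzo--Pernice--Vistoli computed $\CH^*(\Mb_{2,1})$ \cite{DLPV}.
\item The hyperelliptic locus in $\M_3$ and its complement were treated in \cite{DL} and \cite{DLFV}. Recently Bishop computed $\CH^*(\M_3)$ and $\CH^*(\cA_3)$ over $\mathbb{C}$ \cite{Bis}.
\item In a series of four papers ending with \cite{Per}, Pernice computed $\CH^*(\Mb_3)\otimes\Z[1/6]$, and left the integral ring as an open problem.
\end{itemize}
Thus $\CH^*(\Mb_g)$ has not been known integrally for any $g>2$. In this paper we compute it for $g=3$.

To state the result, let $\Lambda=\Z[\alpha_1,\alpha_2,\alpha_3]$ and consider the polynomial ring $\Lambda[\ell,\psi,\delta_1,\delta_{11},\delta_{111}]$. We write $1^r$ for a string of $r$ ones. The degrees are $\deg\alpha_i=i$, $\deg\ell=\deg\psi=1$ and $\deg\delta_{1^r}=r$. Put
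\[
h=2\ell-\alpha_1,\qquad m=\alpha_1-\ell,\qquad p(x)=x^3-\alpha_1x^2+\alpha_2x-\alpha_3,
\]
and let $R$ be the $\Lambda$-subalgebra generated by the elements $\ell^jh$ and $\psi^j\delta_{1^r}$, for $j\ge0$ and $r=1,2,3$. Let $n_j$ be the $j$-th power sum of three variables whose elementary symmetric functions are $\delta_1,\delta_{11},\delta_{111}$. Finally, set
\begin{align*}
s_0&=12\alpha_1^2-24\alpha_2, & s_1&=28\alpha_3-10\alpha_1\alpha_2+2h(\alpha_2-m\ell),\\
s_2&=(9\alpha_1-h)\alpha_3, & \Xi&=2\psi n_1+n_2=2\psi\delta_1+\delta_1^2-2\delta_{11}.
\end{align*}

\begin{thm}\label{thm:main}
Over a field of characteristic $0$ or greater than $7$, the ring $\CH^*(\Mb_3)$ is the quotient of $R$ by the ideal generated by the following elements, where $i,j\ge0$.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item $\ell^jh$ times each of
\[
2\ell(3\ell-\alpha_1),\qquad 4p(\ell),\qquad 2m\,p(\ell),\qquad m^2p(\ell).
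\]
\item $\psi^j$ times each of
\begin{gather*}
(\alpha_2+\psi^2)\delta_1,\qquad (\alpha_2+\psi^2)\delta_{11},\qquad 3(\alpha_2+\psi^2)\delta_{111},\\
(\alpha_3-\alpha_1\alpha_2)\delta_1,\qquad (\alpha_3-\alpha_1\alpha_2)\delta_{11},\qquad \alpha_1\delta_{111},\qquad \alpha_3\delta_{111},\\
2(\psi+\alpha_1)\delta_{11},\qquad (\psi+\alpha_1)(\delta_1\delta_{11}-\delta_{111}).
\end{gather*}
\item $\psi^j$ times each of
\[
\big(\ell^ih-\psi^i(2\psi-\alpha_1)\big)\delta_1,\qquad \big(\ell^ih-3(-\alpha_1)^{i+1}\big)\delta_{11},\qquad \ell^ih\,\delta_{111}.
\]
\item $\theta_0=2(\ell+\alpha_1)s_0+2s_1$, \ $\theta_1=2\ell s_1+2s_2-2\alpha_2s_0$, \ and \ $\theta_2=2\ell s_2+2\alpha_3s_0$.
\item $2s_0+24\Xi$, \ $2s_1-24(\psi+\alpha_1)\Xi$, \ and \ $2s_2+24\alpha_1\psi\Xi$.
\item $24\psi^a(\psi^2n_b+2\psi n_{b+1}+n_{b+2})$, for $a\in\{0,1\}$ and $b\in\{1,2\}$.
\end{enumerate}
\end{thm}

The classes $\alpha_i$ and $\ell^jh$ are pulled back from the stack of pseudostable curves, obtained by contracting elliptic tails to cusps. There the $\alpha_i$ are the Chern classes of the Hodge bundle, and the $\ell^jh$ are supported on the hyperelliptic divisor. The classes $\psi^j\delta_{1^r}$ are supported on curves with at least $r$ separating nodes. The symbols $\ell$ and $\psi$ alone are not classes on $\Mb_3$. The usual Hodge classes $\lambda_i$ are given in \eqref{eq:lambda}.

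\begin{cor}\label{cor:main}
The ring $\CH^*(\Mb_3)$ is generated by the thirteen classes
\[
\lambda_1,\ \lambda_2,\ \lambda_3,\qquad h,\ \ell h,\ \ell^2h,\ \ell^3h,\ \ell^4h,\qquad \delta_1,\ \psi\delta_1,\ \delta_{11},\ \psi\delta_{11},\ \delta_{111},
\]
and it cannot be generated by fewer. Moreover,
\[
\CH^2(\Mb_3)\cong\Z^7\oplus\Z/24,\qquad
\CH^3(\Mb_3)\cong\Z^{10}\oplus(\Z/2)^2\oplus\Z/4\oplus\Z/12\oplus(\Z/24)^3.
\]
\end{cor}

For comparison, seven generators suffice after inverting $6$ \cite{Per}. Our hypothesis on the characteristic is the same as in that paper.

\subsection{The Stratification}
Let $\Mt_{g,n}$ be the stack of $n$-pointed genus $g$ curves with only nodes and cusps and with ample log dualizing sheaf. It is a smooth quotient stack \cite[\S1]{DLPV}. Let $\N_{g,n}\subset\Mt_{g,n}$ be the open substack of curves without separating nodes.

Write $\X=\Mt_3$, and let $\X_r$ be the locus of curves with exactly $r$ separating nodes, for $0\le r\le3$. Such a curve consists of a \emph{core} and $r$ \emph{tails}, each of which is a Weierstrass cubic. Hence
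\[
\X_r=\big[(\N_{3-r,r}\times\Mt_{1,1}^{\,r})/S_r\big],\qquad \Mt_{1,1}=[\A^2/\Gm]\ \text{ with weights }4,6.
\]
The open stratum $\X_0$ is the stack of pseudostable curves, which is separated and Deligne--Mumford \cite{Sch,Smy}.

\subsection{Methods}
We enlarge the stack until its Chow ring can be assembled from strata, and then excise the unwanted curves. This strategy is that of \cite{DLV,DLPV}, and the stratification by separating nodes and the hyperelliptic locus is the one used in \cite{Per}. Three further ingredients let us keep the primes $2$ and $3$.

First, in \S\ref{sec:V} we use the relative canonical algebra to place plane quartics and hyperelliptic curves in a single stack $\V\supset\X_0$ defined by linear algebra. Second, in \S\ref{sec:Y} we glue $\V$ to $\X$. The resulting stack $\Y$ retracts onto $\V$, so that classes and relations on $\V$ lift to $\Y$ without ambiguity. Third, we show that the whole excision ideal comes from curves with \emph{one} marked non-nodal singularity, whose contribution is computed in \S\ref{sec:marked}. Curves with two or three conjugate singularities could contribute further relations at $2$ and $3$, and in \S\ref{sec:conjugate} we prove that they do not.

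\tableofcontents

\section{Preliminaries}

\subsection{Assumptions and conventions}\label{subsec:conventions}
We work over a field $k$ of characteristic $0$ or greater than $7$. Our stacks are quotient stacks of finite type, with the Chow groups of \cite{EG}. A \emph{prime cycle} on $[X/G]$ is an integral closed subspace of one of the mixed spaces $(X\times U)/G$. Its generic point is a field-valued point of the stack. If this point lifts along a proper representable morphism, then the class of the cycle lies in the image of the pushforward.

We write $\Pj E$ for the bundle of lines in $E$. Suppose $E$ has rank $3$ and Chern classes $\alpha_i$. On $\Pj E^\vee$, the Chern roots of $E$ are $t=c_1(\oo(1))$ and two formal roots $t_1,t_2$, so $p(t)=0$. Each class on $\Pj E^\vee$ is uniquely of the form $g_0t^2+g_1t+g_2$. Its \emph{coefficients} $g_0,g_1,g_2$ are the pushforwards of its products with
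\begin{equation}\label{eq:dual-basis}
1,\qquad t-\alpha_1,\qquad t^2-\alpha_1t+\alpha_2.
\end{equation}

\subsection{Patching}
We use the following part of the patching lemma of \cite{DLV}. It is immediate from excision and the self-intersection formula.

\begin{lem}\label{lem:patch}
Let $i\colon Z\to X$ be a closed embedding of smooth stacks whose normal Euler class is not a zero divisor. Then $i_*$ and the restriction $\CH^*(X)\to\CH^*(Z)\times\CH^*(X\sm Z)$ are injective.
\end{lem}

\subsection{Common groups and classes}
Let $G_r=\Gm^r\rtimes S_r$ be the group of monomial matrices, with standard representation $N$. Let $d_j\in\CH^j(\B G_r)$ be the transfer, from $G_j\times G_{r-j}$, of the Euler class of the standard representation of $G_j$. Let $\gamma$ be the first Chern class of the sign character. For $r=3$, let $\beta$ be the second Chern class of the irreducible two-dimensional representation of $S_3$.

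The class $d_r=c_r(N)$ is not a zero divisor on $Z\times\B G_r$, for any smooth $Z$. Indeed, pullback along scalar multiplication $G_r\times\Gm\to G_r$ is injective, and it takes $d_r$ to a monic polynomial in the generator of $\CH^*(\B\Gm)$.

\begin{lem}\label{lem:groups}
We have
\begin{align*}
\CH^*(\B G_2)&=\Z[d_1,d_2,\gamma]/(2\gamma,\ \gamma d_1),\\
\CH^*(\B S_3)&=\Z[\gamma,\beta]/(2\gamma,\ 3\beta),\\
\CH^*(\B G_3)&=\Z[d_1,d_2,d_3,\gamma,\beta]/\big(2\gamma,\ \gamma(d_1d_2-d_3),\ 3\beta,\ \beta d_1,\ \beta d_2\big).
\end{align*}
\end{lem}

Over $\mathbb{C}$, the ring $\CH^*(\B G_3)$ is also computed in \cite{Bis}.

\begin{proof}
The first line is \cite[Theorem~5.2 and Lemma~7.1]{Lar}, with $d_1=c_1(N)+\gamma$.

The stack $\B S_3$ parametrizes squarefree forms in $\Sym^3V\otimes\det V^{-1}$, where $V$ has rank $2$. If $x,x'$ are the Chern roots of $V$, then forms with a marked double root have class $(2x-x')x=2c_1(V)x-3c_2(V)$. Excising them gives the second line.

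Let $A$ be the ring on the right of the third line. Its relations hold on $\B G_3$. Indeed, $\beta$ vanishes on the index $3$ subgroup $G_2\times G_1$, from which $d_1$ and $d_2$ are transferred. The $2$-torsion class $\gamma(d_1d_2-d_3)$ also vanishes on this subgroup, and so is zero.

Now stratify $[(N\sm0)/G_3]$ by the number of vanishing coordinates. The strata are $\B S_3$, $\B(G_1\times S_2)$ and $\B G_2$. By Lemma~\ref{lem:patch}, their Chow rings are the graded pieces of a filtration of $\CH^*(\B G_3)/(d_3)$. The filtration of $A/(d_3)$ by $(d_1,d_2)\supset(d_2)$ has graded pieces that are quotients of these same rings and map onto them. So $A\to\CH^*(\B G_3)$ is bijective modulo $d_3$. Since $d_3$ is not a zero divisor in the target, it is bijective by induction on the degree.
\end{proof}

\subsection{Contracting tails}
Pinching a marked smooth point to a cusp is inverse to normalizing a marked cusp, also in families \cite[\S2]{DLPV}. In particular, $\N_{2,1}$ is the stack of curves in $\X_0$ with a marked cusp. The next lemma extends the contraction of \cite{HH} to cuspidal tails; compare \cite[\S7]{ADIMOP}.

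\begin{lem}\label{lem:T}
There is a retraction $T\colon\X\to\X_0$ sending a curve to its core, pinched at the attaching points. Locally, if a tail $y^2=x^3+a'x+b'$ is attached at a node with smoothing parameter $s$, then the corresponding cusp deforms as $y^2=x^3+s^4a'x+s^6b'$.
\end{lem}

\begin{proof}
Let $C\in\X_r$, and take an \'etale chart $U$ of $\X_0$ at its pinched core. The $r$ new cusps deform as $y^2=x^3+a_ix+b_i$, where the $a_i,b_i$ are part of a coordinate system. Let $U'$ be the smooth scheme obtained by substituting $a_i=s_i^4a_i'$ and $b_i=s_i^6b_i'$. Blow up the family over $U'$ along each $(s_i,x,y)$ with weights $(1,2,3)$.

Over $s_i=0$, this normalizes the cusp and attaches the tail $y^2=x^3+a_i'x+b_i'$. At the new node, $y/x$ and $s_ix/y$ are coordinates, so $s_i$ is its smoothing parameter. The resulting map $U'\to\X$ is therefore transverse to $\X_r$, and it restricts to a smooth chart of $\X_r$ around $C$. Hence it is smooth there. The blow-down is a proper birational morphism to a normal space that contracts exactly the tails. Such a morphism is unique, so these local constructions glue.
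\end{proof}

\section{Plane quartics and hyperelliptic curves}\label{sec:V}
This section constructs the enlargement of $\X_0$ and computes its Chow ring.

\begin{propn}\label{propn:V}
There is a smooth stack $\V$, containing $\X_0$ as an open substack, with
\[
\CH^*(\V)=(\Lambda+h\Lambda[\ell])/(\mathrm{R1}).
\]
\end{propn}

\subsection{The stack $\V$}
Let $C$ be a geometric point of $\X_0$. Then $\omega_C$ is globally generated \cite[Theorem~3.3]{CFHR}, and the canonical ring is Gorenstein of dimension $2$. Its quotient by two sections without common zero has Hilbert function $1,1,1,1$. This quotient thus has generators $x,y$ of degrees $1,2$ and relations $\tau y-x^2$ and $y^2$, for a scalar $\tau$. So the canonical ring is that of a complete intersection
\[
\tau y=q(x_0,x_1,x_2),\qquad F(x_0,x_1,x_2,y)=0
\]
of type $(2,4)$ in $\Pj(1,1,1,2)$, with $q\neq0$. This description is well known; see \cite[\S7]{CP}.

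Let $\cS$ be the stack of maps $\mu\colon\Sym^2E\to E_2$ of rank at least $5$, where $E$ and $E_2$ are vector bundles of ranks $3$ and $6$. Put $\alpha_i=c_i(E)$. Let $\cA$ be the graded algebra obtained from $\Sym(E\oplus E_2)$ by identifying each element of $\Sym^2E$ with its image under $\mu$. Locally $\cA=\oo[x_0,x_1,x_2,y]/(\tau y-q)$, so its graded pieces $\cA_n$ are vector bundles.

A map $F\colon K\to\cA_4$ from a line bundle cuts out a subscheme $\cC\subset\operatorname{Proj}\cA$. If the $x_i$ have no common zero on $\cC$, then $\cC$ lies in the total space of $E_2^\vee(2)$ over $\Pj E^\vee$. When it is a complete intersection there, its relative cotangent complex has class
\begin{equation}\label{eq:cotangent}
\Omega_{\Pj E^\vee}+(E_2-\Sym^2E)(-2)-K(-4).
\end{equation}
Taking determinants, we see that an isomorphism $\omega\cong\oo(1)$ amounts to an isomorphism
\[
K\cong\det E\otimes\det E_2\otimes\det(\Sym^2E)^{-1}.
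\]
We take this as the definition of $K$. Forming the relative canonical algebra and forming $\operatorname{Proj}$ are then inverse constructions. They identify $\X_0$ with an open substack of the vector bundle $\cA_4\otimes K^{-1}$ on $\cS$, so that $E=\pi_*\omega$ and $E_2=\pi_*\omega^2$.

Where $\mu$ is invertible, this bundle is the stack
\[
Q=[(\Sym^4E\otimes\det E^{-1})/\GL_3]
\]
of all quartic forms. On the complementary divisor $\tau=0$ we have line bundles $M=\ker\mu$ and $L=\operatorname{coker}\mu$, with first Chern classes $m$ and $\ell$. The normal bundle of this divisor is $L\otimes M^{-1}$. We obtain $\V$ by deleting from the divisor, in order, the loci where
\begin{enumerate}[(a)]
\item the coefficient of $y^2$ in $F$ vanishes (elsewhere, we write $F=y^2-f$ modulo $q$);
\item $q$ has rank $1$;
\item $f$ vanishes at a singular point of $q$.
\end{enumerate}
These loci miss $\X_0$. In case (a), $\omega$ has a base point. In case (b), the curve is nonreduced. In case (c), two subcurves meet at a point with multiplicity $2$.

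We write $i\colon H\to\V$ for what remains of the divisor, so that $\V=Q\sqcup H$.

\subsection{Chow ring of $\V$}
The divisor $\tau=0$ in $\cS$ parametrizes a line $M\subset\Sym^2E$, a line bundle $L$, and an extension of $L$ by $\Sym^2E/M$. Splittings of the extension form an affine bundle, so its Chow ring is $\Lambda[\ell,m]/c_6(\Sym^2E\otimes M^{-1})$. Here $\ell-m$ is not a zero divisor. Lemma~\ref{lem:patch} and excision give
\[
\CH^*(\V)=\Lambda\oplus i_*\CH^*(H),\qquad\text{with $i_*$ injective.}
\]

Locus (a) is the zero locus of a map $K\to L^2$, and is a subbundle. Deleting it imposes $\ell+m=\alpha_1$, so the normal class becomes $h$. The complement is the vector bundle of forms $f\in(\Sym^4E/q\,\Sym^2E)\otimes L^{-2}$ over $\Pj(\Sym^2E)$.

To excise (b), mark the linear form whose square is $q$. It spans a line in $E$, with class $x$; let $x',x''$ be the other Chern roots. The marked locus has class
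\[
(2x'-m)(2x''-m)\,p(\ell)=\big(4(x^2-\alpha_1x+\alpha_2)-2m(\alpha_1-x)+m^2\big)p(\ell),
\]
and its Chow ring is generated by $x$ over $\Lambda[\ell]$. So its ideal is generated by the coefficients of this polynomial in $x$, and equals $(4,2m,m^2)\,p(\ell)$; compare \cite{EF}. This ideal contains $c_6(\Sym^2E\otimes M^{-1})$.

To excise (c), mark the singular point in $\Pj E^\vee$. The marked locus has Chow ring generated by $t$ over $\Lambda[\ell]$. Its class is $(4t-2\ell)(2t-m)D$, where
\[
D=(\ell-t_1)(\ell-t_2)=t^2-mt+\alpha_2-m\ell,\qquad (\ell-t)D=p(\ell).
\]
Let $g(t)$ be either $(4t-2\ell)(2t-m)$ or $2t(2t-m)$. In both cases $g(\ell)=2\ell(3\ell-\alpha_1)$, and $(g(t)-g(\ell))/(t-\ell)$ lies in $(4,2m)$. Thus
\begin{equation}\label{eq:gD}
g(t)D\equiv 2\ell(3\ell-\alpha_1)D \pmod{(4,2m)\,p(\ell)}.
\end{equation}
Since $D$ is monic in $t$, locus (c) adds the single relation $2\ell(3\ell-\alpha_1)$.

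Finally, $i_*(x)\,i_*(x')=i_*(hxx')$. So sending $\ell^jh$ to $i_*\ell^j$ defines a ring homomorphism, and Proposition~\ref{propn:V} follows. \qed

\medskip
The cokernel of $\mu$ on $\V$ is $i_*L$. Riemann--Roch without denominators \cite[\S15.3]{Ful} therefore gives
\begin{equation}\label{eq:E2}
c(E_2-\Sym^2E)=1+\frac{h}{1+m}=\frac{1+\ell}{1+m},
\end{equation}
and the analogous formula after twisting by a line bundle. In particular, the Chern classes of $E$ and $E_2$ determine all the classes $\ell^jh$.

\section{Attaching elliptic tails}\label{sec:Y}
Let $\Y$ be obtained by gluing $\V$ and $\X$ along $\X_0$. Then
\[
\Y=Q\sqcup H\sqcup\X_1\sqcup\X_2\sqcup\X_3,
\]
and $T$ extends to a retraction $T\colon\Y\to\V$. We use $T$ to pull back $\alpha_i$ and $\ell^jh$. The Hodge bundle of $\X$ glues with $E$ to give a bundle $\mathbb{E}$ on $\Y$. All stabilizers act faithfully on $\mathbb{E}\oplus T^*E\oplus T^*E_2$, so $\Y$ is a quotient stack \cite[Lemma~2.12]{EHKV}. In this section we prove the following.

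\begin{propn}\label{propn:Y}
The ring $\CH^*(\Y)$ is the quotient of $R$ by {\upshape(R1)}, {\upshape(R2)}, {\upshape(R3)} and the elements $\theta_0\psi^j\delta_1$.
\end{propn}

\subsection{Chow rings of $\X_1$, $\X_2$ and $\X_3$}
The normal bundle $N$ of $\X_r$ is locally a sum of lines, one for each separating node. It therefore defines a map $\X_r\to\B G_r$. In this way $\X_1$, $\X_2$, $\X_3$ become vector bundles over
\[
\N_{2,1}\times\B G_1,\qquad \Pj(2,3,4)\times\B G_2,\qquad \B G_3,
\]
where the second description is justified below.

\begin{lem}\label{lem:strata}
We have $\CH^*(\X_3)=\CH^*(\B G_3)$, \ $\CH^*(\X_2)=\CH^*(\B G_2)[v]/(24v^3)$, and
\[
\CH^*(\X_1)=\Z[v,w,d_1]/(f_1,f_2),\qquad
\begin{aligned}
f_1&=2v(2v-w)(3v-w),\\ f_2&=24(v+w)(v^2+w^2).
\end{aligned}
\]
Here $v$ is the cotangent class of the core at an attaching point. The restrictions of $\alpha_i$ and $\ell^jh$ are given by the substitutions in the following table.
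\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|ccc|c|c|ccc}
 &\alpha_1&\alpha_2&\alpha_3&\ell&\psi&\delta_1&\delta_{11}&\delta_{111}\\ \hline
\X_1& w&-v^2&-v^2w&v&v&d_1&0&0\\
\X_2&-v&\gamma^2-v^2&v^3-v\gamma^2&v&v+\gamma&d_1&d_2&0\\
\X_3&0&\gamma^2+\beta&0&0&\gamma&d_1&d_2&d_3
\end{array}
\]
\end{lem}

The last four columns will be used in \S\ref{subsec:boundary}.

\begin{proof}
\emph{One tail.} The stack $\N_{2,0}$ parametrizes curves $y^2=f$, where $f\in\Sym^6V\otimes\det V^{-2}$ has no root of multiplicity at least $4$ and $V$ is the Hodge bundle. The stack $\N_{2,1}$ is the complement of the cusps in its universal curve; see \cite{Vis} and \cite[\S4]{DLPV}. Put the marked point over $[1:0]$, and write $f=s^2x_0^6+\sum_{j\ge1}a_jx_0^{6-j}x_1^j$, where $s$ is its $y$-coordinate. This presents $\N_{2,1}$ as an open subset of a representation of a Borel subgroup of $\GL_2$, modulo that group. If $v,w$ are the Chern roots of $V$, then $s$ has weight $2v-w$ and $a_j$ has weight $(4-j)v+(j-2)w$.

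We first remove the subspace $s=a_1=a_2=0$, whose class is $f_1$. A remaining root of multiplicity at least $4$ is unique, rational, and distinct from $[1:0]$. After moving it to $[0:1]$, such forms are parametrized by an open subset of a representation of $\Gm^2$. So this locus contributes only its fundamental class. That class is the divided difference in $v,w$ of $(4v-2w)(3v-w)(2v)(v+w)$, which is $f_2$.

Filter the differentials on the pinched curve by their pole order at the marked point. The orders that occur are $2$ for $E$, and $1,2,4$ for $E_2$. Writing line bundles by their classes, we get
\[
E=V+[-v],\qquad E_2=\Sym^2V+[v]+[0]+[-2v].
\]
Thus $E_2-\Sym^2E=[v]-[w-v]$, and \eqref{eq:E2} gives the first row.

\emph{Two tails.} A curve in $\N_{1,2}$ has the form $y^2=x^4+ax^2+bx+c$ with $(a,b,c)\neq0$, and is marked at infinity. The two points are exchanged by $y\mapsto-y$. So $[\N_{1,2}/S_2]=\Pj(2,3,4)\times\B S_2$, which gives the description of $\X_2$ and its Chow ring. The lines spanned by $x$, $y$ and $\eta=dx/y$ have classes $-v$, $\gamma-2v$ and $v+\gamma$. For the pinched curve,
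\[
E=\eta\,\langle1,x^2,y\rangle,\qquad E_2=\eta^2\langle1,x,x^2,y,x^4,x^2y\rangle.
\]
Hence $E_2-\Sym^2E=[v]-[-2v]$, which gives the second row.

\emph{Three tails.} The pinched core is the tricuspidal quartic, which does not lie in $H$. The representation $E$ of $S_3$ is induced from the sign character of $S_2$. So $c(E)=(1+\gamma)(1+\gamma+\beta)=1+\gamma^2+\beta$.
\end{proof}

\subsection{Boundary classes}\label{subsec:boundary}
Let $\xi_r\colon\cD_r\to\Y$ be the stack of curves with $r$ unordered marked separating nodes. It is finite and unramified over $\Y$. Define a divisor class $\psi$ on $\cD_r$ as follows.
\begin{itemize}
\item On $\cD_1$, it is the cotangent class on the genus $2$ side of the node.
\item On $\cD_2$, it is the Hodge class of the genus $1$ curve between the marked nodes, plus the divisor of curves with a third separating node.
\item On $\cD_3$, it is $\gamma$.
\end{itemize}
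We define $\psi^j\delta_{1^r}\in\CH^*(\Y)$ to be $\xi_{r*}(\psi^j)$.

For $n\ge r$, the preimage of $\X_n$ in $\cD_r$ is finite \'etale over $\X_n$. On it, $\psi$ is the pullback of the entry in the table. To see this for $(r,n)=(2,3)$, note that the Hodge class of the third tail plus the normal class of its node is the tangent class of the core at that node, which is $\gamma$. The other cases are immediate. By the excess intersection and projection formulas, the table gives the restrictions of all the classes $\psi^j\delta_{1^r}$.

\subsection{Chow ring of $\Y$}
By Lemma~\ref{lem:patch}, $\CH^*(\Y)$ embeds in $\CH^*(\V)\times\prod_{r\ge1}\CH^*(\X_r)$. It also has a filtration with graded pieces $\CH^*(\V)$ and $\CH^{*-r}(\X_r)$. The table defines a ring homomorphism from $R$ to the product, and we have just shown that it takes the generators of $R$ into $\CH^*(\Y)$. The relations (R1) hold because they are pulled back from $\V$. Substituting from the table shows that (R2) and (R3) hold. The elements $\theta_0\psi^j\delta_1$ vanish in the same way, since the substitutions give
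\begin{equation}\label{eq:substitute}
\begin{aligned}
2\ell(3\ell-\alpha_1)h&\mapsto f_1, & \theta_0&\mapsto 2f_1+f_2 &&\text{on }\X_1,\\
2\ell(3\ell-\alpha_1)h&\mapsto 24v^3, & \theta_0\delta_1&\mapsto 48v^3d_1 &&\text{on }\X_2,
\end{aligned}
\end{equation}
and $\theta_0\mapsto0$ on $\X_3$.

Let $\overline R$ be the quotient in Proposition~\ref{propn:Y}. Let $J_r\subset\overline R$ be the ideal generated by the $\psi^j\delta_{1^n}$ with $n\ge r$. Then $\overline R/J_1=\CH^*(\V)$. By (R3), multiplication by $\delta_{1^r}$ gives a surjection
\[
\Lambda[\psi,\delta_1,\dots,\delta_{1^r}]\to J_r/J_{r+1}.
\]
Its composite with $J_r/J_{r+1}\to\CH^{*-r}(\X_r)$ is the substitution in the table. By Lemmas~\ref{lem:groups} and~\ref{lem:strata}, this composite is surjective, with kernel generated by
\[
\begin{array}{ll}
r=1:& \alpha_2+\psi^2,\quad \alpha_3-\alpha_1\alpha_2,\quad f_1(\psi,\alpha_1),\quad f_2(\psi,\alpha_1);\\
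r=2:& \alpha_2+\psi^2,\quad \alpha_3-\alpha_1\alpha_2,\quad 2(\psi+\alpha_1),\quad (\psi+\alpha_1)\delta_1,\quad 24\alpha_1^3;\\
r=3:& \alpha_1,\quad\alpha_3,\quad 2\psi,\quad \psi(\delta_1\delta_{11}-\delta_{111}),\quad (3,\delta_1,\delta_{11})\cdot(\alpha_2+\psi^2).
\end{array}
\]
This kernel maps to zero in $J_r/J_{r+1}$. For $f_1$, $f_2$ and $24\alpha_1^3$, use (R3) and \eqref{eq:substitute}. For the other generators use (R2), whose last two elements imply $2(\psi+\alpha_1)\delta_{111}=0$. So $\overline R\to\CH^*(\Y)$ is bijective on graded pieces, which proves Proposition~\ref{propn:Y}. \qed

\section{Curves with a marked non-nodal singularity}\label{sec:marked}
Let $\pi\colon\cC\to\Y$ be the universal family. Its fibre over the zero quartic is a plane, which causes no difficulty. \'Etale locally, $\cC$ is a hypersurface $g=0$ in $\A^2\times\Y$. On $H$, this uses the deletion of loci (a)--(c). Let $\sigma\colon\Sigma\to\cC$ be the singular locus $g=g_x=g_y=0$, and let $\Omega$ be the rank $2$ bundle $\Omega_\pi|_\Sigma$.

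Call a point of $\Sigma$ \emph{bad} if the Hessian of $g$ is degenerate there, that is, if the point is not a node. Let $\cB\subset\Pj\Omega^\vee$ parametrize a bad point together with a line in the kernel of its Hessian. The map $\iota\colon\cB\to\Y$ is proper and representable, and its image is $\Y\sm\Mb_3$. Put $I=\iota_*\CH^*(\cB)$. The goal of this section is the following.

\begin{propn}\label{propn:marked}
The ideal $I\subset\CH^*(\Y)$ is generated by {\upshape(R4)}, {\upshape(R5)} and {\upshape(R6)}.
\end{propn}

\subsection{Generators for the Chow ring of $\cB$}
The stacks $\cC$, $\Sigma$ and $\cB$ are smooth of the expected dimension, and $\cB$ is transverse to the strata of $\Y$. Over $Q$ and $H$, this holds because their equations impose independent linear conditions on $F$, or on $f$ or $q$. Over $\X$ it holds by versality, and there $\cB$ is the stack of curves with a marked cusp.

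Let $\cB_0=\iota^{-1}(\V)$. On $\cB_0$, let $t=c_1(\omega)$ and let $\zeta$ be the hyperplane class of $\Pj\Omega^\vee$. On the open substack $\N_{2,1}\subset\cB_0$ we have
\begin{equation}\label{eq:cusp}
t=-v,\qquad \zeta=2v,
\end{equation}
since at the cusp $k[[z^2,z^3]]$ these lines are spanned by $dz/z^2$ and $z^2$. We pull back $t$ and $\zeta$ along the maps $\cB\to\cB_0$ and $\cD_1\to\N_{2,1}\subset\cB_0$ induced by $T$.

On $\cD_1=\Mt_{2,1}\times\Mt_{1,1}$, let $u$ be the Hodge class of the tail, so that the normal class is $\nu=-\psi-u$. The locus where the marked tail is cuspidal has class $24u^2$ in $\cD_1$. This locus is also a divisor in $\cB$ with normal class $\nu$, and we write $\nu\in\CH^1(\cB)$ for its class.

\begin{lem}\label{lem:generators}
As a $\CH^*(\Y)$-module, $\CH^*(\cB)$ is generated by $t^j$ and $t^j(\zeta+2t)$ for $0\le j\le2$, together with $t^a\nu^b$ for $a\in\{0,1\}$ and $b\in\{1,2\}$.
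\end{lem}

\begin{proof}
Over $Q$, the stack $\cB$ is a vector bundle over the flag bundle of $E$. So the first six classes generate there over $\Lambda$.

Over $H$, it parametrizes a smooth point of $q$ at which $f$ vanishes to order $3$. It is thus open in a vector bundle over an open subset of the universal conic, and its Chow ring is generated over $\Lambda$ by the $\ell^it^j$. By transversality, these push forward to $(\ell^ih)\,t^j$.

There are five remaining strata. If the cusp lies on the core, they are vector bundles over $\N_{1,2}\times\B G_1$ and $\B G_2$. If it lies on a tail, they are vector bundles over $\N_{2,1}\times\B G_1$, $\N_{1,2}\times\B G_1^2$ and $\B G_2\times\B G_1$. Put $\delta'=\delta_1-\nu$ and $\delta''=\delta_{11}-\nu\delta'$. The closures of the five strata have classes $\delta'$, $\delta''$, $\nu$, $\nu\delta'$ and $\nu\delta''$. The Chow ring of each stratum is generated by $\alpha_1,t,\nu,\delta',\delta''$, because $t$ restricts to $-v$ or to $\gamma$. So every class supported on these strata is a polynomial in $t$ and $\nu$ over $\CH^*(\Y)$.

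The relations $p(t)=0$, $\nu(t^2+\alpha_2)=0$ and $\nu\delta''=\delta_{111}$ now give the stated bounds on the exponents.
\end{proof}

\subsection{The pushforward over $\V$}
In this subsection we restrict to $\V$. Let $a,b$ be the Chern roots of $\Omega$, and put $\rho=a+b-t$. This is the class of the line spanned by the local equation $g$. The normal bundle of $\Sigma$ in $\cC$ has roots $a-\rho$ and $b-\rho$. The Koszul complex of $(g_x,g_y)$ gives an exact sequence $0\to\Omega_\pi\to\omega\to\sigma_*\sigma^*\omega\to0$. Since
\[
\frac{(1+a)(1+b)}{1+\rho}=1+t+\frac{(a-\rho)(b-\rho)}{1+\rho},
\]
Riemann--Roch without denominators shows that the classes $c_j=c_j(\Omega_\pi)$ satisfy
\[
c_2=\sigma_*1,\qquad c_3=-\sigma_*\rho.
\]
The class of $\cB_0$ in $\Pj\Omega^\vee$ is $(\zeta+a-\rho)(\zeta+b-\rho)=(2\zeta-\rho)t$. Hence $1$ and $\zeta+2t$ push forward from $\cB_0$ to the classes $2t$ and $t(6t+\rho)$ on $\Sigma$. On $\cC$, these become
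\begin{equation}\label{eq:thom}
2tc_2\qquad\text{and}\qquad t(6tc_2-c_3).
\end{equation}

We have $c_1(K)=\alpha_1+h=2\ell$. So \eqref{eq:cotangent} and \eqref{eq:E2} give
\begin{align*}
(1+2\ell-4t)\,c(\Omega_\pi)&=(1+t_1-t)(1+t_2-t)\Big(1+\frac{h}{1+m-2t}\Big)\\
&=(1+t_1-t)(1+t_2-t)+h(1+\ell-t)+\frac{hD}{1+m-2t}.
\end{align*}
Comparing terms of degrees $2$ and $3$, we find
\[
c_2=7t^2-3\alpha_1t+\alpha_2+h(\ell-2t),\qquad 6tc_2-c_3=2(t+\ell)c_2-hD.
\]

The family $\cC$ maps birationally onto a divisor in $\Pj E^\vee$. Substituting $y=q/\tau$ makes $F$ a rational section of $\oo(4)\otimes K^{-1}$ with a double pole along $H$. So this divisor has class $4t-2\ell+2h=4t-2m$. Reducing modulo $p(t)$, we obtain
\begin{align*}
(4t-2m)c_2&=9\alpha_1t^2+(3\alpha_1^2-24\alpha_2)t+28\alpha_3-\alpha_1\alpha_2+h(-t^2+\alpha_1t+\alpha_2-2m\ell),\\
(4t-2m)tc_2&=s_0t^2+s_1t+s_2.
\end{align*}
Moreover $(4t-2m)\,t\,hD=0$, by \eqref{eq:gD} and (R1). The two classes \eqref{eq:thom} therefore push forward to the following classes on $\Pj E^\vee$:
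\begin{equation}\label{eq:push}
2(s_0t^2+s_1t+s_2)\qquad\text{and}\qquad 2(t+\ell)(s_0t^2+s_1t+s_2)=\theta_0t^2+\theta_1t+\theta_2.
\end{equation}

\subsection{The boundary terms}

\begin{lem}\label{lem:correction}
For $x\in\CH^*(\cB_0)$, we have
\[
\iota_*T^*x=T^*\iota_*x+24\,\xi_{1*}\big((2\psi+\nu)\,x|_{\cD_1}\big).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:T}, the fibre product $\cB_0\times_\V\Y$ is the union of $\cB$ and $\cD_1$, and it equals $\cB$ away from $\cD_1$. The refined pullback of $[\cB_0]$ is therefore $[\cB]+z$, for some $z\in\CH^1(\cD_1)$.

Pull this identity back along $\xi_1$. The diagonal copy of $\cD_1$ is open and closed in $\cB_0\times_\V\cD_1$, because $\cB_0$ is unramified over $\X_0$. The normal bundle of $\N_{2,1}\to\X_0$ has roots $-4v$ and $-6v$. So on the diagonal the identity reads
\[
24\psi^2=24u^2+\nu z.
\]
Since $\nu=-\psi-u$ is not a zero divisor on $\cD_1$, we get $z=-24(2\psi+\nu)$. Now multiply by $x$ and push forward to $\Y$.
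\end{proof}

We also need the formula
\begin{equation}\label{eq:newton}
24\,\xi_{1*}(\psi^a\nu^{b-1})=24\,\psi^an_b\qquad(b\ge1).
\end{equation}
Both sides vanish on $\V$. On $\X_r$, the left side is $24\psi^a$ times the transfer of $\nu^b$. This transfer agrees with $n_b$ after ordering the tails, which is a cover of degree dividing $6$. So the two sides agree on every stratum, and \eqref{eq:newton} follows.

In Lemma~\ref{lem:generators}, replace $1,t,t^2$ by the basis \eqref{eq:dual-basis}. On $\cD_1$ this basis restricts to $1$, $-(\psi+\alpha_1)$ and $\alpha_1\psi$. By \eqref{eq:push}, Lemma~\ref{lem:correction} and \eqref{eq:newton}, it pushes forward to (R5). Its products with $\zeta+2t$ vanish on $\cD_1$ by \eqref{eq:cusp}, so they push forward to (R4). Finally,
\[
\iota_*(t^a\nu^b)=(-1)^a\,24\,\xi_{1*}\big(\psi^a(\psi+\nu)^2\nu^{b-1}\big),
\]
which gives (R6). This proves Proposition~\ref{propn:marked}. \qed

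\section{Excising conjugate singularities}\label{sec:conjugate}
A curve over a field may have bad points without having a rational one. The following proposition shows that such curves produce no further relations.

\begin{propn}\label{propn:conjugate}
The class of every prime cycle on $\Y\sm\Mb_3$ lies in $I$.
\end{propn}

A rational bad point lifts to $\cB$. So the proposition holds for a prime cycle whose generic curve has a rational bad point. The same argument applies to the pushforward of such a cycle from any stack that is proper and representable over $\Y$. We begin by listing the other cases.

\subsection{Fields of definition}
A quartic singular at $[1:0:0]$ and $[0:1:0]$ has the form
\begin{equation}\label{eq:binodal}
ax_0^2x_1^2+x_0x_1x_2(b_0x_0+b_1x_1)+x_2^2(e_0x_0^2+e_1x_1^2)+\cdots,
\end{equation}
where the omitted monomials are $x_0x_1x_2^2$, $x_0x_2^3$, $x_1x_2^3$ and $x_2^4$. Both points are bad exactly when $b_j^2=4ae_j$ for $j=0,1$. If in addition $a=0$, then $x_2^2$ divides the quartic.

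\begin{lem}\label{lem:fields}
A curve in $\Y\sm\Mb_3$ over a field either has a bad point of degree at most $2$, or lies in $\X$ and has exactly three cusps.
\end{lem}

\begin{proof}
The cusps of a curve in $\X$ form an \'etale scheme of degree at most $3$. So let $C\in\V$. If $C$ has nonisolated singularities, then they contain a line or a conic defined over the ground field, and this has a point of degree at most $2$.

Otherwise the singular scheme has length at most $9$ at each point. By the hypothesis on the characteristic, its residue fields are separable. It thus suffices to count geometric bad points. A curve in $H$ has at most two, since its branch divisor has degree $8$.

For a reduced quartic, any two bad points have $a\neq0$ in \eqref{eq:binodal}. In particular no three are collinear. If there are three, place them at the coordinate points. After scaling the coordinates, the quartic is
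\[
x_0^2x_1^2+x_1^2x_2^2+x_2^2x_0^2\pm2x_0x_1x_2(x_0+x_1+x_2).
\]
The plus sign gives a double conic, and the minus sign gives the tricuspidal quartic.
\end{proof}

\subsection{Two conjugate points}

\begin{lem}\label{lem:two}
If the generic curve of a prime cycle has a bad point of degree $2$, then the class of the cycle lies in $I$.
\end{lem}

\begin{proof}
Let $\cH\subset\operatorname{Hilb}^2(\Sigma/\Y)$ be the open substack of reduced subschemes, with its universal \'etale double cover $\varpi$. A nonreduced subscheme of length $2$ is supported at a rational bad point. So taking closures and pushing forward gives a well-defined map
\[
\Phi\colon\CH_*(\cH)\to\CH^*(\Y)/I.
\]
The determinant of the Hessian is a section of $\omega^2$ on $\Sigma$. It induces a section of $\varpi_*\omega^2$, whose zero locus $\cH_b$ parametrizes pairs of bad points. We must show that $\Phi$ kills the image of $\CH_*(\cH_b)$.

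Let $\omega_1,\omega_2$ be the classes of $\omega$ at the two points. Then
\[
c_2(\varpi_*\omega^2)=\varpi_*(2\omega_1\omega_2).
\]
Indeed, this is a universal identity in $\CH^2(\B G_2)$. By Lemma~\ref{lem:groups} it may be checked on $\Gm^2$, where it is clear, and on $S_2$, where both sides vanish.

For $y\in\CH_*(\cH)$, let $e(y)\in\CH_*(\cH_b)$ be its localized top Chern class \cite[\S14.1]{Ful}. The image of $e(y)$ in $\CH_*(\cH)$ is $\varpi_*(2\omega_1\cdot\omega_2\,\varpi^*y)$. Any multiple of $2\omega_1$ is represented by a cycle on the double cover along which the first point is bad. Hence $\Phi(e(y))=0$.

It remains to show that $\CH_*(\cH_b)$ is generated by the classes $e(y)$ and by cycles with a rational bad point. The operation $e$ commutes with closed pushforward and open restriction, so we may check this over each stratum of $\Y$. After discarding a closed locus with rational bad points, we show that $\cH_b$ is cut out transversally, and that its Chow ring is generated by classes from a neighbourhood in $\cH$. This suffices, since such classes extend to cycles on $\cH$.

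\emph{Over $Q$.} Use \eqref{eq:binodal}. Where $a=0$, the line through the pair is a multiple component, and it has rational points. Where $a\neq0$, the equations $b_j^2=4ae_j$ are transverse. They define an affine bundle over an open subset of the representation with coordinates $a,b_0,b_1$. So the Chow ring is generated by classes from the classifying stack of the stabilizer of the pair.

\emph{Over $H$.} The two points lie over distinct smooth points of $q$. They do not lie on a common line of $q$, since $f$ would then vanish on that line. So vanishing to order $3$ at both points imposes six independent conditions on $f$. Near $\cH_b$, the stack $\cH$ is open in the vector bundle of forms vanishing to order $2$ at both points, and $\cH_b$ is its intersection with a subbundle of corank $2$.

\emph{Over $\X_r$ with $r\ge1$.} Transversality follows from versality. If one cusp is on the core and the other on a tail, then both are rational. The remaining components are vector bundles over $\B S_2\times\B G_1$, $\Pj(2,3,4)\times\B G_2$ and $\B G_2\times\B G_1$. Their Chow rings are generated by classes from $\X_r$ and the Chern classes of $\varpi_*\oo$ and $\varpi_*\omega$.
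\end{proof}

\subsection{Three conjugate cusps}
Let $Z\subset\X$ be the locus of curves with three cusps. It is smooth of codimension $6$ and transverse to the strata. Three times any cycle on its closure lies in $I$. So it is enough to work with coefficients in $\Z_{(3)}$, as we do for the rest of this subsection. We may then assume that $k$ contains the cube roots of unity. By Lemmas~\ref{lem:fields} and~\ref{lem:two}, all cycles on $\Y\sm\X$ lie in $I$, so we may also restrict to $\X$.

Curves in $Z\cap\X_1$ and $Z\cap\X_2$ have a rational cusp. The other strata of $Z$ are $\B S_3$ and $\B G_3$, and the latter has class $\delta_{111}[Z]$. Their Chow rings are generated by $\alpha_2$ and the $\delta_{1^r}$. It therefore remains only to prove that $[Z]\in I$.

Let $o\in\CH_0(\X_0)$ be the class of the point $\B S_3$ given by the tricuspidal quartic $C_0$. Let $o'\in\CH_0(\N_{2,1})$ be the class of its preimage $\B S_2$.

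\begin{lem}\label{lem:zero-cycle}
There is a class $x\in\CH_0(\N_{2,1})$ with $\iota_*x=o$ and $3x=o'$.
\end{lem}

\begin{proof}
Let $W$ be $\X_0$ or $\N_{2,1}$; both are separated. For $C\in W(k)$ and a group $\Gamma$ of automorphisms of $C$, write $[C/\Gamma]$ for the pushforward of $[\B\Gamma]$. This class is constant in a family with faithful $\Gamma$-action over an open set $U\subset\A^n$. Indeed, $U\times\B\Gamma\to U\times W$ is finite, and its class is pulled back from $W$.

Let $\mu_3$ act on $(x_0,x_1,x_2,y)$ with weights $(0,1,2,0)$. The curves $\tau y=q$, $y^2=f$ with $q$ and $f$ invariant are parametrized by an affine space. This family contains $C_0$, with the cyclic permutation of its cusps. It also contains the stable curve
\[
C_1\colon\quad x_1x_2=0,\qquad y^2=x_0(x_0^3+x_1^3+x_2^3).
\]
The group $\mu_3^2$ acts on $C_1$ by scaling $x_1$ and $x_2$. Let $\Gamma\subset\mu_3^2$ be the subgroup that scales only $x_1$. Then
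\[
2o=[C_0/\mu_3]=[C_1/\mu_3]=3[C_1/\mu_3^2]=[C_1/\Gamma].
\]

Now $\Gamma$ acts on all the curves $x_1x_2=0$, $y^2=x_0^4+x_0x_1^3+x_2g(x_0,x_2)$, where $g$ is a cubic form. Taking $g=x_0x_2^2$ gives $C_1$. Taking $g=x_0^3$ gives a curve $C_2\in\X_0$ with a single cusp, which we view as a point of $\N_{2,1}$. Put $x=\frac12[C_2/\Gamma]\in\CH_0(\N_{2,1})$. Then $\iota_*x=o$.

By the proof of Lemma~\ref{lem:strata}, all $k$-points of $\N_{2,1}$ occur in one family over an open subset of $\A^7$. So $6x=[C_2/1]=2o'$.
\end{proof}

Let $Z'$ be the fibre of $T$ over $C_0$, with the point $C_0$ itself removed. The class $T^*o-[Z]$ is supported on $Z'$. By Lemmas~\ref{lem:correction} and~\ref{lem:zero-cycle},
\[
T^*o\equiv-8\,\xi_{1*}\big((2\psi+\nu)\,o'|_{\cD_1}\big)\pmod I,
\]
and the right side is also supported on $Z'$. Curves in $Z'\cap\X_1$ and $Z'\cap\X_2$ have a cusp of degree at most $2$ on the core. It follows that
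\[
[Z]\equiv\xi_{3*}b\pmod I\qquad\text{for some } b\in\CH^3(\X_3).
\]

By Lemma~\ref{lem:groups}, $\CH^3(\X_3)$ is now the group of symmetric cubic forms in the Chern roots $\nu_1,\nu_2,\nu_3$ of $N$. So we may write
\[
b=b_0d_3+\tr\big(\nu_1^2(b_1\nu_1+b_2\nu_2)\big),\qquad b_j\in\Z_{(3)},
\]
where $\tr$ is the pushforward from $\Mt_{1,1}^3$. On this cover, $24\nu_1^2$ is the class of the locus where the first tail is cuspidal.

The class $\xi_{3*}b$ vanishes on $\Mb_3$, because $[Z]$ and $I$ do. Taking its degree gives $b_0=0$. Pulling it back to $\Mb_{1,1}^3$ gives $\nu_1\nu_2\nu_3\,b=0$ in $\CH^*(\Mb_{1,1}^3)/3=\F_3[\nu_1,\nu_2,\nu_3]$. So $3$ divides $b_1$ and $b_2$. Thus $b$ is the transfer of a multiple of $24\nu_1^2$, and $\xi_{3*}b\in I$. This proves Proposition~\ref{propn:conjugate}. \qed

\subsection{Conclusion}
By excision and Proposition~\ref{propn:conjugate}, we have $\CH^*(\Mb_3)=\CH^*(\Y)/I$. Theorem~\ref{thm:main} now follows from Propositions~\ref{propn:Y} and~\ref{propn:marked}. \qed

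\medskip
The usual Hodge classes are
\begin{equation}\label{eq:lambda}
\begin{gathered}
\lambda_1=\alpha_1-\delta_1,\qquad \lambda_2=\alpha_2-(\alpha_1+\psi)\delta_1+\delta_{11},\\
\lambda_3=\alpha_3-\alpha_1\psi\delta_1+\psi\delta_{11}-\delta_{111};
\end{gathered}
\end{equation}
see \cite{CGRVW} for a comparison of stable and pseudostable Hodge classes in any genus. It suffices to check \eqref{eq:lambda} on each stratum of $\Y$. On $\X_r$, the bundle $\mathbb{E}$ is the sum of the Hodge bundle of the core and $N^\vee\otimes[-v]$, where we read $v=\gamma$ if $r=3$. The formulas then follow from the table and from
\[
c(N)=1+(d_1+\gamma)+(d_2+\gamma d_1+\beta)+d_3\quad\text{on }\B G_3.
\]
By Lemma~\ref{lem:groups}, this last identity may be checked on $G_2\times G_1$ and on $S_3$. Note that
\[
\chi:=\lambda_1^2-2\lambda_2=\alpha_1^2-2\alpha_2+\Xi,
\]
so the first relation in (R5) is $24\chi$, just as on $\Mb_2$.

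\begin{proof}[Proof of Corollary~\ref{cor:main}]
The polynomial $m^2p(\ell)$ is monic of degree $5$ in $\ell$, so (R1) eliminates $\ell^jh$ for $j\ge5$. The relations (R2) eliminate $\psi^j\delta_1$ and $\psi^j\delta_{11}$ for $j\ge2$, and $\psi^j\delta_{111}$ for $j\ge1$. With \eqref{eq:lambda}, this shows that the thirteen classes generate.

The elements $\alpha_i$, $\ell^jh$ and $\psi^j\delta_{1^r}$ form a basis of the indecomposables of $R\otimes\F_2$. Modulo $2$ and decomposables, the relations span exactly the generators just eliminated. So thirteen generators are needed.

By \S\S\ref{sec:V}--\ref{sec:Y}, we have $\CH^2(\Y)\cong\Z^8$, and $\chi$ is primitive. This gives $\CH^2(\Mb_3)$. Likewise $\CH^3(\Y)\cong\Z^{15}\oplus(\Z/2)^2$, with torsion generated by $\ell(3\ell-\alpha_1)h$ and $(\psi+\alpha_1)\delta_{11}$. The difference between $\theta_0$ and the second relation in (R5) is $12(3\alpha_1+h)\chi$. So $I$ is spanned in degree $3$ by
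\[
24\alpha_1\chi,\qquad \theta_0,\qquad 12(\alpha_1+h)\chi,\qquad 24\delta_1\chi,\qquad 24\,\xi_{1*}(u^2).
\]
Divide these by $24,4,12,24,24$. After a unimodular change of basis, their leading terms are $\alpha_1^3-2\alpha_1\alpha_2$ and $14\alpha_3-5\alpha_1\alpha_2$ on $Q$, then $\alpha_1^2-2\alpha_2$ on $H$, and then $v^2+w^2$ and $u^2$ on $\X_1$. So the five quotients extend to a basis modulo torsion, which gives $\CH^3(\Mb_3)$.
\end{proof}

We end by recording the Chow rings of two open substacks. Let $\Delta_1$ be the divisor of curves with a separating node. Restricting $I$ to $\V$ and to $Q$, where $\alpha_i=\lambda_i$, gives the following.

\begin{thm}
Over a field of characteristic $0$ or greater than $7$, we have
\[
\CH^*(\Mb_3\sm\Delta_1)\cong(\Lambda+h\Lambda[\ell])\big/\big((\mathrm{R1})+(2,\ \lambda_1+h)\cdot(s_0,s_1,s_2)\big).
\]
The stack of plane quartics with at worst nodes has Chow ring
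\[
\Z[\lambda_1,\lambda_2,\lambda_3]\big/(2,\lambda_1)\cdot\big(12\lambda_1^2-24\lambda_2,\ 28\lambda_3-10\lambda_1\lambda_2,\ 9\lambda_1\lambda_3\big).
\]
\end{thm}

\end{document}
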